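\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Bin}{\mathsf{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Minimax Estimation of $\alpha$-Divergences between Discrete Distributions: All Orders and All Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax risk of estimating the $\alpha$-divergence $D_\alpha(P\|Q)$ from $m$ samples of $P$ and $n$ samples of $Q$, when both distributions live on $k$ symbols and the likelihood ratio is at most $U$. The result holds for every real $\alpha>0$ and all $k\ge2$, $m,n\ge1$ and $U>1$, up to factors depending only on $\alpha$. Earlier rates for this class required an integer order, $U\gtrsim(\log k)^2$ and restricted sample sizes. For integer $\alpha\ge2$ our rate also corrects the published one, and it exhibits a tradeoff between the two sample sizes. For all other orders, including the Kullback--Leibler divergence, and fixed $U$, a sample of size $k^{1-\theta}$ from $P$ gives error of order $\theta^{2\alpha}$ once $n$ is large enough.
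\end{abstract}

\tableofcontents

\section{Introduction}
The Kullback--Leibler (KL) divergence, the $\chi^2$-divergence and the Hellinger distance govern the limits of compression, testing and estimation. In applications the distributions being compared are often known only through samples, over an alphabet whose size is comparable with the number of samples. One then needs to know how well the divergence itself can be estimated.

We observe $m$ i.i.d.\ samples from $P=(p_1,\dots,p_k)$ and, independently, $n$ i.i.d.\ samples from $Q=(q_1,\dots,q_k)$. The target is
\[
D_\alpha(P\|Q)=\frac{1}{\alpha(\alpha-1)}\Big(\sum_{i=1}^k p_i^\alpha q_i^{1-\alpha}-1\Big)\quad(\alpha\ne1),\qquad D_1(P\|Q)=\sum_{i=1}^kp_i\log\frac{p_i}{q_i}.
\]
The orders $1/2$, $1$ and $2$ give the three quantities above, up to normalization. Han, Jiao and Weissman \cite{HJW20} studied integer $\alpha\ge1$ under a bound $U$ on the likelihood ratio, and Bu, Zou, Liang and Veeravalli \cite{BZLV18} studied $\alpha=1$. This paper gives the minimax rate without their three restrictions.
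\begin{enumerate}
\item All orders: non-integer $\alpha$ calls for a bivariate approximation and was left open in \cite{HJW20}. We treat every $\alpha>0$.
\item All likelihood ratio bounds: both papers assume $U\gtrsim(\log k)^2$. We allow every $U>1$. The known KL rate does not extend to constant $U$.
\item All sample sizes: we impose no relation between $k$, $m$, $n$ and $U$.
\end{enumerate}

\subsection{Notations}
The order $\alpha>0$ is fixed. The symbols $\lesssim,\gtrsim,\asymp$ hide constants depending only on $\alpha$, and $C$ and $c$ denote large and small constants of this kind. We write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$, $a_+=a\vee0$ and $(j)_r=j(j-1)\cdots(j-r+1)$. The Binomial and Poisson laws are $\Bin(j,t)$ and $\Poi(z)$. The $L^2$ norm of a random variable is $\|\cdot\|_2$, and the total mass of $|\sigma|$, for a signed measure $\sigma$, is $\|\sigma\|$.

\subsection{Main Results}
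Let $\calM_k(U)$ be the set of pairs $(P,Q)$ of distributions on $k$ symbols with $p_i\le Uq_i$ for all $i$, and let
\[
R_\alpha=\inf_{\widehat D}\sup_{(P,Q)\in\calM_k(U)}\bE|\widehat D-D_\alpha(P\|Q)|.
\]
\emph{Theorems \ref{thm:int}--\ref{thm:small} hold for all $k\ge2$, $m,n\ge1$ and $U>1$.} Throughout,
\[
\ell=\log k,\qquad N=\frac nU,\qquad \eps=1\wedge(U-1),\qquad \kappa=\frac{k}{N\ell}.
\]
Note that $\eps=1$ when $U\ge2$. We begin with the integer orders.

\begin{theorem}\label{thm:int}
Let $\alpha\ge2$ be an integer and $K=k\,(1\wedge m/N)^\alpha$. Then
\[
R_\alpha\asymp U^{\alpha-1}\min\Big\{\eps,\ \sqrt{\frac\eps m}+\sqrt{\frac\eps N}+\frac{k^{1-1/\alpha}}{m}+\frac{k}{N\log(2+K)}\Big\}.
\]
\end{theorem}

Theorem 1 of \cite{HJW20} states the rate $kU^\alpha/(n\log n)+U^{\alpha-1}/\sqrt m+U^{\alpha-1/2}/\sqrt n$ for $m\gtrsim U^{2\alpha-2}$, $n\gtrsim kU^\alpha/\ell+U^{2\alpha-1}$, $U\gtrsim\ell^2$ and $\ell\gtrsim\log n$. Theorem \ref{thm:int} confirms this when also $m\ge n/U$, but the statement is false in general. For $U\asymp\ell^2$, $m=\lceil k^{1/4}\rceil$ and $n=\lceil kU^\alpha\rceil$, the hypotheses hold and that expression tends to zero, whereas $R_\alpha\asymp U^{\alpha-1}$. The variance analysis there bounds the second moment of the unbiased estimator of $p^\alpha$ by $O(p^{2\alpha})$. When $mp<1$, this moment has order $(p/m)^\alpha$.

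\begin{corollary}\label{cor:int}
Fix an integer $\alpha\ge2$ and $U>1$, and let $k\to\infty$. Then $R_\alpha\to0$ if and only if $g:=m/k^{1-1/\alpha}\to\infty$ and $n\log(g\wedge k)/k\to\infty$.
\end{corollary}

Thus the usual logarithmic saving in $n$ has to be paid for with samples from $P$. For the other orders, put $V=U-1$ if $\alpha\le1$ and $V=(U-1)\wedge\ell^2$ if $\alpha>1$, and define
\begin{equation}\label{eq:L}
\Lambda=\log\Big(2+\frac{k\ell}{mV}\Big),\qquad L=\frac{\ell}{\Lambda},\qquad \Delta=\frac{(k\ell/m)\wedge(U-1)}{L^2}.
\end{equation}
Here $L$ plays the role of the largest polynomial degree in $p_i/q_i$ that the sample from $P$ can support. If $k\ell/m\lesssim V$, then $L\asymp\ell$ and $\Delta\asymp k/(m\ell)$.

\begin{theorem}\label{thm:non}
Let $\alpha>1$ be a non-integer. Then
\[
R_\alpha\asymp U^{\alpha-1}\min\Big\{\eps,\ \sqrt{\frac\eps m}+\sqrt{\frac\eps N}+\kappa+\frac{1\wedge\Delta}{L^{2\alpha-2}}\Big\}.
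\]
\end{theorem}

\begin{theorem}\label{thm:KL}
For the KL divergence,
\[
R_1\asymp\min\Big\{\log U,\ \sqrt{\frac\eps m}\,\log(2U)+\Big(1\wedge\sqrt{\frac\eps N}\Big)+\log(1+\kappa)+\log(1+\Delta)\Big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:small}
Let $0<\alpha<1$. Then
\[
R_\alpha\asymp\min\Big\{\eps,\ \sqrt{\frac\eps m}+(U\wedge n)^{(\alpha-\frac12)_+}\sqrt{\frac\eps n}+\frac{\kappa\wedge\kappa^{1-\alpha}}{U^{1-\alpha}}+\eps^{1-\alpha}\Big(\Delta+\frac{k}{(m\vee N)\ell}\Big)^{\alpha}\Big\}.
\]
\end{theorem}

If $U\gtrsim\ell^2$ and $m,N\gtrsim k/\ell$, Theorem \ref{thm:KL} gives the rate $k/(m\ell)+kU/(n\ell)+\log U/\sqrt m+\sqrt{U/n}$ of \cite{BZLV18,HJW20}, with no upper limit on $m$ or $n$. For constant $U$ the first of these terms is too large. For instance, at $m=k$ it must be replaced by $(\log\ell/\ell)^2$.

\begin{corollary}\label{cor:non}
Fix $U>1$ and $\alpha\notin\{2,3,\dots\}$, and let $k\to\infty$. Then $R_\alpha\to0$ if and only if $m\ge k^{1-o(1)}$ and $n\ell/k\to\infty$. If $\theta\in(0,1)$ is fixed, $m=\lceil k^{1-\theta}\rceil$ and $n=k$, then $R_\alpha$ is of order $\theta^{2\alpha}$ for all large $k$, with constants depending only on $\alpha$ and $U$.
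\end{corollary}

\begin{corollary}\label{cor:free}
For $0<\alpha<1$, the minimax risk over all pairs $(P,Q)$ on $k$ symbols is of order
$1\wedge\big[m^{-1/2}+n^{-1/2}+(k/(m\ell))^\alpha+(k/(n\ell))^{1-\alpha}\big]$.
\end{corollary}

The same rates hold for the root mean squared error, since our upper bounds control bias and variance. For $\alpha\le0$ the divergence is unbounded on $\calM_k(U)$, and the identity $D_\alpha(P\|Q)=D_{1-\alpha}(Q\|P)$ transfers our results to the class $\{q_i\le Up_i\}$.

\subsection{Related Work}
The closest results are those of \cite{HJW20} and \cite{BZLV18}. The authors of \cite{BZLV18} raised the question of removing the condition $U\ge\ell^2$, and suggested joint priors on $(P,Q)$ for this purpose. Theorem \ref{thm:KL} answers the question: the term $kU/(n\ell)$ survives and the term $k/(m\ell)$ does not. Joint priors turn out to be the right tool for Theorems \ref{thm:int} and \ref{thm:small}. An earlier version \cite{HJW16} of \cite{HJW20} also treats the Hellinger distance without a ratio bound, which is the case $\alpha=1/2$ of Corollary \ref{cor:free}.

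For one unknown distribution, the collision threshold $k^{1-1/\alpha}$ and the contrast between integer and non-integer orders are due to Acharya, Orlitsky, Suresh and Tyagi \cite{AOST17}. Sk\'orski \cite{Sko17} extended their estimator to R\'enyi divergences from a known $Q$. Wang \cite{Wan26} recently settled the sample complexity of R\'enyi entropy of non-integer order, and Adibi and Krysta \cite{AK26} treated orders that grow with $k$. These works do not cover two unknown distributions.

We use the general method of polynomial approximation for upper bounds and moment matching for lower bounds \cite{LNS99,CL11,JVHW15,WY16}. Several specific devices also come from earlier work. Ratios of Gamma functions as estimators of powers go back to Grassberger \cite{Gra88} and appear in \cite{AK26}. Explicit Chebyshev-type polynomials that remove the bias near zero appear in \cite{WY19}. The tilting of a prior in Appendix \ref{app:lower} is from \cite{WY16}. Moment matching by a divided difference on the perfect squares and a few extra nodes appears in \cite{Wan26}, and Lemma \ref{lem:sigma} is a variant of that construction. The main new device is an estimator whose degree in $p_i/q_i$ adapts to the unknown $q_i$, even when $q_i$ is far below $1/n$.

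\subsection{Organization}
Section \ref{sec:con} constructs the estimators, and Section \ref{sec:ana} proves the upper bounds. Appendix \ref{app:aux} states the auxiliary lemmas. Appendix \ref{app:lower} proves the lower bounds. Appendix \ref{app:main} proves the main lemmas, and Appendix \ref{app:auxproof} proves the auxiliary lemmas and the corollaries.

\section{Estimator Construction}\label{sec:con}
Put $w_i=Uq_i$ and $u_i=w_i-p_i\ge0$, so that $\sum w_i=U$ and $\sum u_i=U-1$. Let $f(s)=s^\alpha$ for $\alpha\ne1$ and $f(s)=s\log s$ for $\alpha=1$, and set
\[
\phi(p,w)=wf(p/w),\qquad G=\sum_i\phi(p_i,w_i).
\]
Then $D_\alpha=(U^{\alpha-1}G-1)/(\alpha(\alpha-1))$ for $\alpha\neq1$ and $D_1=G+\log U$, so it suffices to estimate $G$.

We work with five independent samples of size $\Poi(m)$ from $P$ and five of size $\Poi(n)$ from $Q$. This costs only a constant factor. Indeed, given $10m$ and $10n$ observations, draw the Poisson sizes conditionally on the event that they do not exhaust the data. By Markov's inequality this event has probability at least $1/4$, so the mean squared error grows by a factor of at most $4$. The rates in Theorems \ref{thm:int}--\ref{thm:small} change by bounded factors when $m$ and $n$ are divided by $10$. Averaging over the auxiliary randomness gives a non-randomized estimator, whose risk is continuous in $(P,Q)$. We may therefore assume that all $p_i>0$.

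Each symbol is processed separately, so we drop the index $i$. Write $x=mp$ and $y=nq=Nw$. Let $X,X',X''\sim\Poi(x)$ and $Y,Y'\sim\Poi(y)$ be independent counts. An integer $J\ge1$ is chosen in Theorems \ref{thm:upint} and \ref{thm:up}.

\subsection{Construction for integer $\alpha\ge2$}
The three steps below are defined for every $\alpha>0$, because the other orders use them too.
\begin{enumerate}
\item Kernels. Let $A=\lceil\alpha\rceil+1$. Put $\rho_0(z)=e^{-z}$ and, for integers $H\ge1$,
\[
\Pi_H(t)=\prod_{j=1}^H\Big(1-\frac t{j^2}\Big),\qquad \rho_H(z)=e^{-z}\,\Pi_H\Big(\frac{Hz}{40A}\Big)^{4A}.
\]
Let $\widehat\rho_H(j)$ be $j!$ times the coefficient of $z^j$ in the polynomial $e^z\rho_H(z)$. Then $\bE\widehat\rho_H(Z)=\rho_H(z)$ for $Z\sim\Poi(z)$, and $\widehat\rho_H(0)=1$.

\item Estimators of powers. Let $h_\gamma(z)=z^\gamma$ for $\gamma\ne0$ and $h_0(z)=\log z$. For $H\in\{0,J\}$ define
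\begin{align*}
g_{\gamma,H}(j)&=\frac{\int_0^1t^{-\gamma-1}\,\bE\widehat\rho_H(\Bin(j,t))\,dt}{\int_0^\infty v^{-\gamma-1}\rho_H(v)\,dv}\qquad(\gamma<0),\\
g_{0,H}(j)&=\int_0^1\frac{1-\bE\widehat\rho_H(\Bin(j,t))}{t}\,dt-\int_0^1\frac{1-\rho_H(v)}{v}\,dv+\int_1^\infty\frac{\rho_H(v)}{v}\,dv.
\end{align*}
For non-integer $\gamma>0$ and $a=\lceil\gamma\rceil$, put $g_{\gamma,H}(j)=(j)_a\,g_{\gamma-a,H}(j-a)$, which is zero for $j<a$. Then set
\[
\widehat h_\gamma(Z,Z')=g_{\gamma,0}(Z)\1(Z'>J)+g_{\gamma,J}(Z)\1(Z'\le J).
\]
For an integer $\alpha\ge2$ we use instead the unbiased estimator $\widehat h_\alpha(Z,Z')=(Z)_\alpha$.

\item The product estimator of $\phi(p,w)$ is
\[
T^{(1)}=\begin{cases}m^{-\alpha}N^{\alpha-1}\,\widehat h_\alpha(X,X')\,\widehat h_{1-\alpha}(Y,Y'),&\alpha\ne1,\\[2pt]
\frac{X''}{m}\big(\widehat h_0(X,X')-\widehat h_0(Y,Y')+\log\frac Nm\big),&\alpha=1.\end{cases}
\]
If $U<2$, we subtract the linear statistic $S=\alpha X/m+(1-\alpha)Y/N$, or $S=X/m-Y/N$ when $\alpha=1$. If $U\ge2$, we put $S=0$. In every case $\sum_i\bE S_i$ is a known number.
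\end{enumerate}
For integer $\alpha\ge2$, take $T=T^{(1)}$ and
\begin{equation}\label{eq:Ghat}
\widehat G=\sum_i(T_i-S_i)+\sum_i\bE S_i.
\end{equation}

\begin{theorem}\label{thm:upint}
Let $\alpha\ge2$ be an integer, $N\le mk^{1/\alpha}$ and $J=\lceil c\log(2+K)\rceil$ with $c$ small. On $\calM_k(U)$,
\[
\|\widehat G-G\|_2\lesssim\sqrt{\frac\eps m}+\sqrt{\frac\eps N}+\frac{k}{N\log(2+K)}.
\]
\end{theorem}

\subsection{Construction for the other orders}
If $m>N$, we again take $T=T^{(1)}$. Suppose that $m\le N$. Lemma \ref{lem:dec} provides polynomials $f_j$ of degree at most $2^j$, with $f_j(0)=0$, such that
\begin{equation}\label{eq:dec}
\phi(p,w)=f(1)p+\sum_{j\ge0}u\,f_j(p/w).
\end{equation}
We switch the $j$-th term off when $w$ is too small for it to be estimated.
\begin{enumerate}
\item Cutoffs. For $d=2^j\le J$, put $J_j=\lceil J/d\rceil$ and $N_j=(N\wedge me^{J/d})/d$. With $\rho=\rho_{J_j}(N_jw)\in[0,1]$, define
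\[
\psi_j=\bP\big(\Bin(2d,1-\rho)\ge d\big).
\]

\item Unbiased estimation. The function $uf_j(p/w)$ is a linear combination of $p^rw^{1-r}$ with $1\le r\le d+1$. For these $r$,
\begin{equation}\label{eq:psi}
w^{1-r}\psi_j=\sum_{a=d}^{2d}\binom{2d}{a}\Big(\frac{1-\rho}{w}\Big)^{r-1}(1-\rho)^{a-r+1}\rho^{2d-a}.
\end{equation}
Each product has $2d$ factors. Since $dN_j\le N$, two further samples from $Q$ can be split into $2d$ independent counts $Z\sim\Poi(N_jw)$, one for each factor. We estimate $\rho$, $1-\rho$ and $(1-\rho)/w$ without bias by
\[
\widehat\rho_{J_j}(Z),\qquad1-\widehat\rho_{J_j}(Z),\qquad N_j\,\frac{1-\widehat\rho_{J_j}(Z+1)}{Z+1},
\]
and $p^r$ by $(X)_r/m^r$. The same samples may be reused for different $j$. This gives a statistic $T^{(2)}$ with
\[
\bE T^{(2)}=f(1)p+\sum_{2^j\le J}u\,f_j(p/w)\,\psi_j.
\]

\item Final estimator. Thin the last sample from $Q$ to obtain $Y''\sim\Poi(mw)$. Let $\xi=\1(Y''>20A\ell)$, put $T=\xi T^{(1)}+(1-\xi)T^{(2)}$, and define $\widehat G$ by \eqref{eq:Ghat}.
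\end{enumerate}

We comment on two aspects of this construction.
\begin{itemize}
\item The cutoffs: $\psi_j$ vanishes to order $2^j$ at $w=0$, which cancels the poles of $f_j(p/w)$. It is close to $1$ once $w$ exceeds both $4^j/(NJ)$ and $4^je^{-J/2^j}/(mJ)$. These are the limits set by the two samples. Decaying terms $f_j$ are thus switched on one scale at a time, without locating $w$.
\item Scope: the estimator knows $k$ and $U$, and it uses Poissonization, sample splitting and explicit polynomials, the three devices that \cite{HJW20} set out to avoid. Our aim is the rate. We do not track the dependence of the constants on $\alpha$.
\end{itemize}

To state the guarantee, let $\lambda=(\alpha-1)_+$ and define functions $\omega$, $\Omega$, $\Theta$ and a number $\calV$ as follows.
\[
\begin{array}{c|c|c|c|c}
&\omega(\delta)&\Omega(t)&\Theta(t)&\calV\\\hline
\alpha>1&p\wedge\delta&1\wedge t&t&\sqrt{\eps/m}+\sqrt{\eps/N}\\
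\alpha=1&p\log(1+\delta/p)&\log(1+t)&\log(1+t)&\sqrt{\eps/m}\log(2U)+\sqrt{\eps/N}\\
\alpha<1&u^{1-\alpha}\delta^\alpha&(U-1)^{1-\alpha}t^\alpha&t\wedge t^{1-\alpha}&U^{1-\alpha}\big(\sqrt{\eps/m}+(U\wedge n)^{(\alpha-\frac12)_+}\sqrt{\eps/n}\big)
\end{array}
\]
Finally, put $\calB=L^{-2\lambda}\Omega(\Delta)$.

\begin{theorem}\label{thm:up}
Let $\alpha\notin\{2,3,\dots\}$ and $J=\lceil c\ell\rceil$ with $c$ small. Assume $\eps m\ge k^{9/10}$. Assume also $\eps N\ge k^{9/10}$ if $\alpha\ge1$, $\eps n\ge k^{9/10}$ if $\alpha<1$, and $m\le N$ if $\alpha>1$. On $\calM_k(U)$,
\[
\|\widehat G-G\|_2\lesssim\calV+\Theta(\kappa)+\calB+\Omega\Big(\frac{k}{(m\vee N)\ell}\Big).
\]
\end{theorem}

\section{Estimator Analysis}\label{sec:ana}
We first record the properties of $T^{(1)}$ and $T^{(2)}$, then prove Theorems \ref{thm:upint} and \ref{thm:up}, and finally remove their assumptions. Write
\[
\delta_P=\frac1{mJ},\qquad\delta_Q=\frac1{NJ},\qquad\mu=m\wedge N.
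\]
The letter $E$ denotes a quantity $e^{CJ}$, where $C$ may change from line to line and does not depend on $c$.

The function $\omega$ is increasing and concave with $\omega(0)=0$. Hence $\theta\omega(\delta)\le\omega(\theta\delta)$ for $0\le\theta\le1$, and $\omega(C\delta)\le C\omega(\delta)$. If $\omega_i$ denotes $\omega$ for symbol $i$, Jensen's and H\"older's inequalities give
\begin{equation}\label{eq:agg}
\sum_i\omega_i(\delta_i)\le\Omega\Big(\sum_i\delta_i\Big).
\end{equation}
Let $\chi=\bP(\xi=1)$ when $\xi$ is used, and $\chi=1$ otherwise. In the first case, with $z=mw$, Markov's inequality applied to $(Y'')_{2A}$, $(9/8)^{Y''}$ and $(1+Y'')^{-2}$ gives
\begin{equation}\label{eq:chi}
\chi\lesssim(1\wedge z/\ell)^{2A},\qquad\chi e^{-z/8}\le\frac1k,\qquad1-\chi\lesssim\frac{\ell^2}{(1+z)^2}.
\end{equation}

\subsection{The product estimator}
\begin{lemma}\label{lem:block}
Let $\gamma\in\{\alpha,1-\alpha\}\setminus\{1,2,\dots\}$, let $Z,Z'\sim\Poi(z)$ be independent with $z>0$, and write $\widehat h=\widehat h_\gamma(Z,Z')$.
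\begin{enumerate}
\item[(a)] If $\gamma\ne0$, then $0\le\bE\widehat h\le z^\gamma$ and $z^\gamma-\bE\widehat h\lesssim z^\gamma e^{-z/4}(1+Jz)^{-A}$. If $\gamma=0$, then $|\bE\widehat h-\log z|\lesssim e^{-z/4}\log(1+1/(Jz))$.
\item[(b)] $\var\,\widehat h\lesssim(1+z)^{2\gamma-1}+Ee^{-z/4}$. If $\gamma\ne0$, then $\bE\widehat h^2\lesssim(1+z)^{2\gamma}+Ee^{-z/4}$.
\item[(c)] If $z\ge1/2$, then $\|\widehat h-h_\gamma(z)-h_\gamma'(z)(Z-z)\|_2\lesssim Ez^{\gamma-1}$. This also holds for an integer $\gamma=\alpha\ge2$.
\end{enumerate}
\end{lemma}

By (a), $|\bE T^{(1)}-\phi|\lesssim b_P+b_Q$, where
\[
\begin{array}{lll}
b_P=\phi\,e^{-x/4}(1+p/\delta_P)^{-A},&b_Q=\phi/(1+w/\delta_Q)&(\alpha\ne1),\\
b_P=p\,e^{-x/4}\log(1+\delta_P/p),&b_Q=p\log(1+\delta_Q/p)&(\alpha=1).
\end{array}
\]
For integer $\alpha\ge2$ the term $b_P$ is absent. For $\alpha\ne1$ we have $\phi\le w$, so $b_Q\le\delta_Q$. For $\alpha<1$ we also have $b_Q\le p^\alpha\delta_Q^{1-\alpha}$. Summing over the symbols,
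\begin{equation}\label{eq:bQ}
\sum_ib_{Q,i}\le\Theta(k\delta_Q).
\end{equation}
Since $A\ge\alpha$, and $w\le2u$ when $p\le w/2$,
\begin{equation}\label{eq:bP}
b_P\lesssim\begin{cases}(\delta_P/w)^\lambda\,\omega(\delta_P),&p\le w/2,\\
e^{-x/4}\,p\log(1+\delta_P/p),&p>w/2.\end{cases}
\end{equation}

\begin{lemma}\label{lem:var}
The product estimator satisfies the following bounds.
\begin{enumerate}
\item[(a)] For integer $\alpha\ge2$: $\var\,T^{(1)}\lesssim p/\mu+EN^{-2}(1\vee N/m)^\alpha$.
\item[(b)] For non-integer $\alpha>1$ and $m\le N$: $\chi\,\var\,T^{(1)}\lesssim p/m+E/m^2$.
\item[(c)] For $\alpha=1$: $\var\,T^{(1)}\lesssim(p/m)\log^2(e+w/p)+p/N+E/\mu^2$.
\item[(d)] For $\alpha<1$:
\[
\var\,T^{(1)}\lesssim\1(\alpha>\tfrac12)\frac{p^{2\alpha-1}w^{2-2\alpha}}{m}+\frac{Ew^{2-2\alpha}}{m^{2\alpha}}+\frac{p^{2\alpha}\big[(1+y)^{1-2\alpha}+Ee^{-y/4}\big]}{N^{2-2\alpha}}+\frac{E}{m^{2\alpha}N^{2-2\alpha}}.
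\]
\item[(e)] For every $\alpha$, if $U<2$, $p>w/2$ and $\mu w>1$: $\var(T^{(1)}-S)\lesssim u/\mu+E/\mu^2$.
\end{enumerate}
\end{lemma}

Suppose that $U<2$. Then $\var\,S\lesssim w/\mu$. Every term in (a)--(d) is $O(w/\mu+E/\mu^2)$, except for the last term of (a) and the second term of (d). Outside the case covered by (e), either $w\le2u$ or $w\le1/\mu$. So in every case covered by (a)--(d),
\begin{equation}\label{eq:varsmall}
\chi\,\var(T^{(1)}-S)\lesssim\frac u\mu+\frac E{\mu^2}+\1(\alpha\in\{2,3,\dots\})\frac{EN^{\alpha-2}}{m^\alpha}+\1(\alpha<1)\frac{Eu^{2-2\alpha}}{m^{2\alpha}}\qquad(U<2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upint}]
By \eqref{eq:bQ} the bias is $O(k/(NJ))$. The symbols are independent, so Lemma \ref{lem:var}(a) and \eqref{eq:varsmall} give
\[
\var\,\widehat G\lesssim\frac\eps\mu+\frac{kE}{N^2}\Big(1\vee\frac Nm\Big)^\alpha=\frac\eps\mu+\frac EK\Big(\frac kN\Big)^2.
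\]
Here $K\ge1$, and $E\lesssim\sqrt K$ when $c$ is small. The last term is therefore $O((k/(NJ))^2)$.
\end{proof}

\subsection{The multiscale polynomial estimator}
\begin{lemma}\label{lem:poly}
Let $m\le N$, $d_*=J/(2\Lambda)$ and $\delta_*=e^{-\Lambda}\delta_P$. Then $\bE(T^{(2)})^2\lesssim E(w+1/m)^2$, and
\[
|\bE T^{(2)}-\phi|\lesssim d_*^{-2\lambda}\,\omega(u/d_*^2)+\begin{cases}\delta_Q+d_*^{-2\lambda}\delta_*,&\alpha>1,\\\omega(\delta_Q)+\omega(\delta_*),&\alpha\le1.\end{cases}
\]
\end{lemma}

\subsection{Bias-variance analysis for the other orders}
We now prove Theorem \ref{thm:up}. We have $J\asymp\ell$ and $d_*\asymp L\lesssim\ell$. Choose $c$ so that $E\lesssim k^{1/2}$ if $\alpha\ge1$, and $E\lesssim k^{(\alpha\wedge(1-\alpha))/5}$ if $\alpha<1$.

First we identify some negligible terms. Since $k/m\le\eps k^{1/10}$, we have $\Delta\gtrsim t:=k^{9/10}/(m\ell^2)$ and $t\lesssim\eps$. Hence $\Omega(t)\gtrsim t$, and
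\begin{equation}\label{eq:neg1}
\calB\gtrsim\frac{k^{4/5}}m,\qquad\text{and}\qquad\calB\gtrsim(U-1)^{1-\alpha}\Big(\frac{k^{4/5}}{m}\Big)^\alpha\ \text{ if }\alpha<1.
\end{equation}
If $\alpha\ge1$ or $U<2$, then $\kappa\lesssim k^{1/10}$, and so $\Theta(\kappa)\gtrsim k^{4/5}/N$. Therefore
\begin{equation}\label{eq:neg2}
kE/m^2\lesssim\calB^2,\qquad\text{and}\qquad kE/N^2\lesssim\Theta(\kappa)^2\ \text{ if $\alpha\ge1$ or $U<2$}.
\end{equation}

\paragraph{Bias when $m>N$.} Here $\alpha\le1$. By \eqref{eq:agg}, \eqref{eq:bQ} and \eqref{eq:bP}, the bias is at most a constant times
$\Theta(k\delta_Q)+\Omega(k\delta_P)+\log(1+k\delta_P)\lesssim\Theta(\kappa)+\Omega(k/(m\ell))$.

\paragraph{Bias when $m\le N$.} The bias of one symbol is $O(\chi b_P+b_Q)+(1-\chi)|\bE T^{(2)}-\phi|$, and \eqref{eq:bQ} handles $b_Q$. If $p>w/2$, then \eqref{eq:bP} and \eqref{eq:chi} give $\chi b_P\lesssim\delta_P\chi e^{-z/8}\le\delta_P/k$. These symbols contribute $O(1/m)=O(\calB)$ in total. If $p\le w/2$, then $\delta_P/w\asymp\ell^{-2}(\ell/z)$, so
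\[
\chi b_P\lesssim\ell^{-2\lambda}\Big(1\wedge\frac z\ell\Big)\omega(\delta_P)\lesssim\ell^{-2\lambda}\,\omega\Big(\frac{(\ell/m)\wedge u}{\ell^2}\Big).
\]
By \eqref{eq:agg} and $L\lesssim\ell$, these symbols also contribute $O(\calB)$.

We turn to Lemma \ref{lem:poly}. By \eqref{eq:chi}, $(1-\chi)u\lesssim(\ell/m)\wedge u$. So the first term of the lemma, multiplied by $1-\chi$ and summed with \eqref{eq:agg}, gives $O(L^{-2\lambda}\Omega(\Delta))=O(\calB)$. Next, $e^{-\Lambda}\le1\wedge mV/(k\ell)$, which gives
\[
k\delta_*\lesssim\frac{(k\ell/m)\wedge V}{\ell^2}.
\]
This is $O(\Delta)$, and it is also $O(1)$ when $\alpha>1$. Hence the terms with $\delta_*$ contribute $O(\calB)$. The terms with $\delta_Q$ contribute $O(\kappa)$ if $\alpha>1$ and $O(\Omega(\kappa))$ if $\alpha\le1$. Since $\kappa=k/((m\vee N)\ell)$ in this case, the bias is as claimed.

\paragraph{Variance.} Suppose that $\xi$ is used. It is independent of the other counts, so centering at $\bE(T^{(1)}-S)$ gives
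\[
\var(T-S)\le\chi\,\var(T^{(1)}-S)+3(1-\chi)\big[\bE(T^{(2)})^2+\var\,S+(\bE T^{(1)})^2\big].
\]
The bracket is $O(E(w+1/m)^2)$ by Lemmas \ref{lem:block}(a) and \ref{lem:poly}. By \eqref{eq:chi} the second term is $O(E/m^2)$, which is negligible by \eqref{eq:neg2}. It remains, in all cases, to sum $\chi\,\var(T^{(1)}-S)$.

For $\alpha\ge1$, use Lemma \ref{lem:var}(b),(c) if $U\ge2$, and \eqref{eq:varsmall} if $U<2$. Concavity gives $\sum p_i\log^2(e+w_i/p_i)\le\log^2(e+U)$. So the sum is $O(\calV^2+kE/\mu^2)$, and \eqref{eq:neg2} applies.

For $\alpha<1$, we have $\sum u_i^{2-2\alpha}\le(U-1)^{2-2\alpha}k^{(2\alpha-1)_+}$. Thus by \eqref{eq:neg1},
\begin{equation}\label{eq:second}
Em^{-2\alpha}\sum_iu_i^{2-2\alpha}\le Ek^{-\alpha}(U-1)^{2-2\alpha}(k/m)^{2\alpha}\lesssim\calB^2.
\end{equation}
Together with \eqref{eq:varsmall} and \eqref{eq:neg2}, this settles the case $U<2$. For $U\ge2$ we sum the terms of Lemma \ref{lem:var}(d).
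\begin{itemize}
\item The first term sums to at most $U^{2-2\alpha}/m$, by H\"older's inequality. The second is handled as in \eqref{eq:second}, with $w_i$ in place of $u_i$.
\item The part of the third term that contains $e^{-y/4}$ sums to at most a constant times
\[
E\min\{kN^{-2},\,k^{(1-2\alpha)_+}N^{2\alpha-2}\}\lesssim Ek^{\alpha-1}\ell^2\,\Theta(\kappa)^2\lesssim\Theta(\kappa)^2.
\]
\item If $\alpha>1/2$, the other part of the third term sums to at most $N^{-1}\wedge N^{2\alpha-2}=U^{2-2\alpha}(U\wedge n)^{2\alpha-1}/n$. If $\alpha\le1/2$, use $(1+y)^{1-2\alpha}\lesssim y^{1-2\alpha}+e^{-y/4}$ and $\sum p_i^{2\alpha}w_i^{1-2\alpha}/N\le U^{2-2\alpha}/n$.
\item Since $n\ge k^{9/10}$, the fourth term sums to at most $Ek^{-4/5}U^{2-2\alpha}(k/m)^{2\alpha}\lesssim\calB^2$.
\end{itemize}
This proves Theorem \ref{thm:up}.\qed

\subsection{The remaining parameter ranges}
On $\calM_k(U)$, the sum $\sum p_i^\alpha q_i^{1-\alpha}$ lies between $1$ and $U^{\alpha-1}$, and $0\le D_1\le\log U$. So the estimator $0$ attains the first entry of the minimum in each of Theorems \ref{thm:int}--\ref{thm:small}. We call that entry the \emph{trivial bound}.

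For integer $\alpha\ge2$ and $N>mk^{1/\alpha}$, thin the samples from $Q$ until $N=mk^{1/\alpha}$. Theorem \ref{thm:upint} then gives $\sqrt{\eps/m}+k^{1-1/\alpha}/m$. This completes the upper bound in Theorem \ref{thm:int}.

For the other orders, Theorem \ref{thm:up} gives the claimed bounds under its assumptions. The assumption $m\le N$ for $\alpha>1$ is harmless. If $m>N$ and $\eps N\ge k^{9/10}$, thin the samples from $P$ until $m=N$. Then $L\gtrsim1$. Moreover $1\wedge\Delta\lesssim k/(m\ell)=\kappa$, as one checks from \eqref{eq:L} using $\log^2(2+t)\lesssim t$ for $t\ge1$.

Now suppose that one of the other assumptions fails.
\begin{itemize}
\item If $\alpha\ge1$ and $\eps N<k^{9/10}$, then $\kappa\ge\eps k^{1/10}/\ell$. If $\alpha<1$ and $\eps n<k^{9/10}$, then $U^{\alpha-1}(\kappa\wedge\kappa^{1-\alpha})\gtrsim\eps$.
\item If $\eps m<k^{9/10}$ and $\alpha>1$, then $V\lesssim\eps\ell^2$. So $\Lambda\gtrsim\ell$, $L\lesssim1$ and $\Delta\gtrsim\eps$.
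\item If $\eps m<k^{9/10}$ and $\alpha\le1$, then $\Delta\gtrsim(U-1)\wedge(k^{1/20}/\ell^2)$. Indeed, if $U-1\le\eps k^{1/20}$ then $L\lesssim1$, and otherwise $\eps=1$ and we use $L\lesssim\ell$.
\end{itemize}
So for $\alpha\ne1$ the claimed rate is of the order of the trivial bound. For $\alpha=1$ it is at least of order $\ell\wedge\log U$, and only the case $U>k$ remains. There we use $\sum_iT_i^{(1)}$ with $J=1$. Its bias is $O(\log(1+k/m)+\log(1+k/N))$. By \eqref{eq:KLvar} below and the concavity of $\log^2(e+t)$, its standard deviation is at most a constant times
\[
1+m^{-1/2}\big[\log U+\log(e+k/m)+\log(e+k/N)\big].
\]
The total error is $O(\log U/\sqrt m+\ell+\log(1+\kappa))$, as required. All the upper bounds are proved.

\appendix
\section{Auxiliary Lemmas}\label{app:aux}
We use the following standard facts about $Z\sim\Poi(z)$, for any function $g$, integer $r\ge0$ and fixed real $s$:
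\begin{gather}
\bE[(Z)_r\,g(Z-r)]=z^r\bE g(Z),\qquad\bE(Z)_r^2=\sum_{j=0}^r\binom rj^2j!\,z^{2r-j}\le z^r(z+r)^r,\label{eq:fact}\\
\var\,g(Z)\le z\,\bE(g(Z+1)-g(Z))^2,\label{eq:poinc}\\
\bE(1+Z)^s\lesssim(1+z)^s,\qquad\bE\big((1+Z)^s-(1+z)^s\big)^2\lesssim(1+z)^{2s-1}.\label{eq:mom}
\end{gather}
Inequality \eqref{eq:poinc} is the Poisson Poincar\'e inequality \cite{Kla85}. The bounds \eqref{eq:mom} follow from the mean value theorem on $\{|Z-z|\le z/2\}$ and the Chernoff bound on its complement.

\begin{lemma}\label{lem:ker}
For $H\ge1$ and $z\ge0$, we have $0\le\rho_H(z)\le1$, $\rho_H(z)\lesssim e^{-z/2}(1+Hz)^{-2A}$ and $1-\rho_H(z)\le2Hz$. Moreover $\sup_j|\widehat\rho_H(j)|\le e^{CH}$.
\end{lemma}

\begin{lemma}\label{lem:dec}
There are polynomials $f_j$ of degree at most $2^j$ such that, on $[0,1]$,
\[
f(s)=f(1)s+(1-s)\sum_{j\ge0}f_j(s),\qquad|f_j(s)|\lesssim4^{-\alpha j}(1\wedge4^js).
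\]
The absolute values of the coefficients of $f_j$ sum to at most $C^{2^j}$.
\end{lemma}

\begin{lemma}\label{lem:sigma}
For each integer $M\ge A$ there is a finitely supported signed measure $\sigma_M$ on $[0,M^2]$ that annihilates all polynomials of degree at most $M$ and satisfies $\sigma_M(\{0\})=1$ and $\int(1+v)\,d|\sigma_M|(v)\lesssim1$. For $\gamma\in\{\alpha-1,1-\alpha\}\setminus\{0,1,2,\dots\}$ and $0<b\le1$,
\[
\Big|\int(v+1)^\gamma\,d\sigma_M\Big|\gtrsim1,\qquad\Big|\int\log(v+b)\,d\sigma_M\Big|\gtrsim\log(1+1/b).
\]
\end{lemma}

\section{Minimax Lower Bounds}\label{app:lower}
The divergence is an affine function of $F=\sum_i\phi(p_i,q_i)$, with slope depending only on $\alpha$. It suffices to show that $R_\alpha$ dominates each summand in Theorems \ref{thm:int}--\ref{thm:small}, capped at the trivial bound.

We use the method of two fuzzy hypotheses \cite[Theorem 2.15]{Tsy09} in the following form. Suppose that two priors make $F$ at most $a-s$ and at least $a+s$, respectively, each with probability at least $9/10$. Suppose also that the two laws of the data are within $1/2$ in total variation. Then $R_\alpha\gtrsim s$.

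\subsection{Two-point bounds}\label{app:two}
Take $P=(p,1-p,0,\dots)$ and $Q=(q,1-q,0,\dots)$ with $p,q\le1/2$. Put $t=p/q$ and $t'=(1-p)/(1-q)$. Then $\partial_pF=f'(t)-f'(t')$ and $|\partial_qF|\asymp|t^\alpha-t'^\alpha|$. Moving $p$ by $c(p\wedge\sqrt{p/m})$, or $q$ by $c(q\wedge\sqrt{q/n})$, keeps the KL divergence between the laws of the data small. Note that $1/(1-\eps/2)\le U$.
\begin{enumerate}
\item[(A)] On $p\in[\eps/16,\eps/8]$ and $q\in[\eps/4,\eps/2]$, we have $t\in[1/8,1/2]$ and $t'\in[1,2\wedge U]$. Both derivatives have order $1$. Hence $R_\alpha\gtrsim\eps\wedge\sqrt{\eps/(m\wedge n)}$.
\item[(B)] Let $U\ge16$. On $p\in[1/4,1/2]$ and $q\in[1/(2U),1/U]$, we have $t\in[U/4,U]$ and $t'\in[1/2,4/5]$. Hence $R_\alpha\gtrsim U^{\alpha-1}(1\wedge N^{-1/2})$. Also $R_\alpha\gtrsim U^{\alpha-1}/\sqrt m$ for $\alpha>1$, and $R_1\gtrsim\log U/\sqrt m$.
\item[(C)] Let $\alpha=1$ and $N\le c$. Comparing $q=1/U$ with $q=1/(4n)$ at $p=1/2$ gives $R_1\gtrsim\log(1+1/N)$.
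\item[(D)] Let $\alpha<1$. Comparing $p=0$ with $p=c(\eps\wedge1/m)$ at $q=\eps/2$ gives $R_\alpha\gtrsim\eps^{1-\alpha}(\eps\wedge1/m)^\alpha$.
\end{enumerate}
Bounds (A) and (B) give all the square-root terms. For $\alpha<1$, apply (B) with $U\wedge n$ in place of $U$ when $U\wedge n\ge16$.

If $\eps m<1$, then (A) already gives the trivial bound. So assume $\eps m\ge1$ from now on. Then
\begin{equation}\label{eq:Lrange}
1\lesssim L\lesssim\ell,\qquad\Delta\lesssim(U-1)\wedge(k\ell/m).
\end{equation}

For bounded $k$, the bounds (A)--(D) prove the theorems. Indeed, then $\Delta\lesssim1/m$ and $\kappa\asymp1/N$, and $\eps\wedge t\le\sqrt{\eps t}$ for every $t>0$. So each remaining capped term is dominated by a square-root term, by (C) or by (D). We may therefore assume that $k$ exceeds a constant depending on $\alpha$, which is chosen after $c$.

\subsection{From signed measures to lower bounds}
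\begin{lemma}\label{lem:mix}
Let $\sigma$ be a finitely supported signed measure on $\{0\le p\le Uq\}$ that annihilates $1$, $p$ and $q$, with $1\le\|\sigma\|\le C$. Put $\zeta=|\int\phi\,d\sigma|$ and $I=[0,k^{-1/2}]\times[0,\eps k^{-1/2}]$. Assume:
\begin{enumerate}
\item[(i)] $\sigma$ is supported in $I$, $k\int p\,d|\sigma|\le1/32$ and $k\int q\,d|\sigma|\le\eps/32$;
\item[(ii)] each of $\phi$, $p$ and $q$ varies by at most $k^{1/3}\zeta$ on the support of $\sigma$;
\item[(iii)] for some $(p_*,q_*)\in I$,
\[
k\sum_{r,s\ge0}\frac{(2m)^r(2n)^s}{r!\,s!}\Big|\int(p-p_*)^r(q-q_*)^s\,d\sigma\Big|\le\frac1{20}.
\]
\end{enumerate}
If $k$ is large enough, then $R_\alpha\gtrsim k\zeta$.
\end{lemma}

\begin{proof}
Let $\nu_0$ and $\nu_1$ be the normalized negative and positive parts of $\sigma$. They have equal means of $p$ and of $q$. Under hypothesis $b\in\{0,1\}$, draw $(p_i,q_i)$ independently from $\nu_b$ for $i<k$. If $\sum_{i<k}p_i\le1/2$ and $\sum_{i<k}q_i\le\eps/2$, give the remaining mass to symbol $k$. Then $q_k\ge1/U$, so $(P,Q)\in\calM_k(U)$. Otherwise let $P=Q$ be uniform.

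We pass from one hypothesis to the other by changing the prior of one coordinate $i$ at a time. By (i) and the Chernoff bound, the other coordinates satisfy $\sum p_j\le1/4$ and $\sum q_j\le\eps/4$ with probability $1-O(e^{-c\sqrt k})$. Given such coordinates, the law of the data is
\[
\big(P_*+(p_i-p_*)(e_i-e_k)\big)^{\otimes m}\otimes\big(Q_*+(q_i-q_*)(e_i-e_k)\big)^{\otimes n}.
\]
Here $P_*$ and $Q_*$ are probability vectors that do not depend on $(p_i,q_i)$, and $e_i$ is the point mass at $i$. The coefficient of $(p_i-p_*)^r(q_i-q_*)^s$ has $\ell_1$ norm at most $\binom mr\binom ns2^{r+s}$. By (iii), the total variation distance between the two hypotheses is at most $1/20+O(ke^{-c\sqrt k})$.

The function $\phi$ is Lipschitz on $[1/2,1]^2$, which contains $(p_k,q_k)$. By (ii) and Chebyshev's inequality, with probability $1-o(1)$ the value of $F$ is within $o(k\zeta)$ of $(k-1)\int\phi\,d\nu_b$ plus a number that does not depend on $b$. The two centers differ by an amount of order $k\zeta$.
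\end{proof}

To check (iii) we use
\begin{equation}\label{eq:tail}
\sum_{s>M}\frac{t^s}{s!}\le\Big(\frac{et}M\Big)^M\qquad(0\le t\le M).
\end{equation}
In all the constructions below, $M\lesssim\ell$, $p\lesssim k^{-7/8}\ell^2$ and $q\lesssim\eps\ell^2/k$. So the support condition in (i) holds for large $k$.

\subsection{The terms containing $\kappa$}\label{app:kappa}
Let $M=\lceil2\ell\rceil+A$. Put $t=\kappa\wedge\eps$ if $\alpha>1$, and $t=\kappa\wedge\eps U$ if $\alpha\le1$. Set
\[
q_0=\frac{ct}{kU},\qquad p_0=\frac{c(t\wedge1)}k,\qquad b=\begin{cases}1/(t\vee1),&\alpha=1,\\1,&\alpha\ne1.\end{cases}
\]
Let $\sigma$ be the image of $\sigma_M$ under $v\mapsto(p_0,q_0(v+b))$. It is supported in the cone because $p_0\le Uq_0b$. Condition (i) holds for small $c$, since $kp_0\le c$ and $kq_0\le c\eps$. With $(p_*,q_*)=(p_0,0)$, the left side of (iii) is $O(k(4enq_0M)^M)$. This is small, because $nq_0M\lesssim c$.

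By Lemma \ref{lem:sigma}, $\zeta\gtrsim p_0^\alpha q_0^{1-\alpha}$ for $\alpha\neq1$, and $\zeta\gtrsim p_0\log(1+1/b)$ for $\alpha=1$. The variation of $\phi$ is $O(M^2\zeta)$. Since $p_0\ge q_0$, we have $\zeta\gtrsim q_0$, so the variation of $q$ is also $O(M^2\zeta)$. Thus (ii) holds, and
\[
R_\alpha\gtrsim U^{\alpha-1}\Theta(t).
\]
This is the term containing $\kappa$ in Theorems \ref{thm:non}--\ref{thm:small}, capped at the trivial bound. It also gives the last term of Theorem \ref{thm:int} when $m\ge N$, since then $K=k$.

\subsection{The collision terms for integer $\alpha\ge2$}
Let $\pi_\tau=\sum_{j=0}^\alpha(-1)^{\alpha-j}\binom\alpha j\delta_{j\tau/\alpha}$, where $\delta_v$ here denotes a point mass. This measure annihilates polynomials of degree less than $\alpha$, and $\int p^\alpha\,d\pi_\tau\asymp\tau^\alpha$.

First let $\tau=c\,(1/(mk^{1/\alpha})\wedge\eps/k)$, and let $\sigma$ be the image of $\pi_\tau$ under $p\mapsto(p,\tau/U)$. With $(p_*,q_*)=(0,\tau/U)$, the left side of (iii) is $O(k(m\tau)^\alpha)=O(c^\alpha)$. We have $\zeta\asymp\tau U^{\alpha-1}$, and (i) and (ii) are immediate. Hence $R_\alpha\gtrsim U^{\alpha-1}(\eps\wedge k^{1-1/\alpha}/m)$.

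Next let $m<N$, $M=\lceil\log(2+K)\rceil+A$ and $\tau=c\,(1/(NM)\wedge\eps/k)$. Let $\sigma$ be the image of $\pi_\tau\otimes\sigma_M$ under $(p,v)\mapsto(p,\tau(v+1)/U)$. The moment $\int p^rq^s\,d\sigma$ vanishes unless both $r\ge\alpha$ and $s>M$. With $(p_*,q_*)=(0,0)$, the left side of (iii) is at most a constant times
\[
k(m\tau)^\alpha(4eN\tau M)^M\le c^\alpha K(4ec)^M\le c^\alpha.
\]
By Lemma \ref{lem:sigma}, $\zeta\gtrsim\tau U^{\alpha-1}$. On the support, $0\le\phi\le\tau U^{\alpha-1}$ and $p,q\le2\tau M^2$, so (ii) holds. Condition (i) holds because $k\tau\le c\eps$. Hence $R_\alpha\gtrsim U^{\alpha-1}(\eps\wedge k/(NM))$, which completes the proof of Theorem \ref{thm:int}.

\subsection{The terms containing $\Delta$}
Let $\alpha\notin\{2,3,\dots\}$. For $0<b\le1$, move the atom of $\sigma_M$ at $v$ to $v+b$ and multiply its weight by $b/(v+b)$. Then add an atom at $0$ to make the total mass zero. Call the result $\sigma_{M,b}$. It is supported in $[0,2M^2]$ and annihilates polynomials of degree at most $M$. It satisfies $1\le\|\sigma_{M,b}\|\lesssim1$ and $\int v\,d|\sigma_{M,b}|\lesssim b$. By Lemma \ref{lem:sigma},
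\begin{equation}\label{eq:tilt}
\Big|\int v^\alpha\,d\sigma_{M,1}\Big|\gtrsim1\quad(\alpha\ne1),\qquad\Big|\int v\log v\,d\sigma_{M,b}\Big|\gtrsim b\log(1+1/b).
\end{equation}

Put $\Delta'=\Delta\wedge1$ if $\alpha\ne1$, and $\Delta'=\Delta\wedge k^{1/8}$ if $\alpha=1$. Let $M=\lceil8L\rceil+A\asymp L$, and set
\[
b=\frac1{\Delta'\vee1},\qquad p_0=\frac{c^2\Delta'}k,\qquad q_0=\begin{cases}2p_0M^2/U,&\alpha>1,\\(2p_0M^2/U)\vee p_0b,&\alpha=1,\\c\eps/k,&\alpha<1.\end{cases}
\]
Let $\sigma$ be the image of $\sigma_{M,b}$ under $v\mapsto(p_0v,q_0)$. By \eqref{eq:L} and \eqref{eq:Lrange},
\[
\Delta'L^2\lesssim(k\ell/m)\wedge V\le U\eps,\qquad\Delta'b\lesssim\eps.
\]
For small $c$ these give $2p_0M^2\le Uq_0$, so $\sigma$ is supported in the cone, and they give (i). They also give
\[
mp_0M\lesssim c^2\Lambda\Big(1\wedge\frac{mV}{k\ell}\Big)\lesssim c^2\Lambda e^{-\Lambda}\lesssim c^2e^{-\Lambda/2}.
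\]
With $(p_*,q_*)=(0,q_0)$, the left side of (iii) is therefore $O(k(4emp_0M)^M)=O(ke^{-\Lambda M/2})=O(k^{-3})$.

If $\alpha\ne1$, then \eqref{eq:tilt} gives $\zeta\gtrsim p_0^\alpha q_0^{1-\alpha}\gtrsim p_0\ell^{-2\lambda}$. The variations of $\phi$ and $p$ are at most $\zeta$ times a power of $\ell$, so (ii) holds. Hence
\[
R_\alpha\gtrsim U^{\alpha-1}L^{2-2\alpha}(1\wedge\Delta)\quad(\alpha>1),\qquad R_\alpha\gtrsim\eps^{1-\alpha}(1\wedge\Delta)^\alpha\quad(\alpha<1).
\]
If $\alpha=1$, then $\zeta\gtrsim p_0b\log(1+1/b)\gtrsim p_0k^{-1/8}$. Since $1/(2M^2)\le p_0/q_0\le k^{1/8}$, the variations of $\phi$ and $p$ are $O(p_0\ell^3)$, and (ii) holds. So $R_1\gtrsim\log(1+\Delta')\gtrsim\log(1+\Delta)$, where the last step uses $\Delta\lesssim k\ell$. This completes the proofs of Theorems \ref{thm:non} and \ref{thm:KL}.

\subsection{The joint term for $\alpha<1$}
Let $M=\lceil2\ell\rceil+A$, and set
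\[
q_0=\frac{c\eps}k,\qquad p_0=c^2\Big(\frac1{(m\vee N)\ell}\wedge\frac\eps k\Big).
\]
Let $\sigma$ be the image of $\sigma_{M,1}$ under $v\mapsto(p_0v,\,q_0+p_0v/U)$. It is supported in the cone and satisfies (i). With $(p_*,q_*)=(0,q_0)$, the left side of (iii) equals
\[
k\sum_j\frac{(2m+2N)^j}{j!}\Big|\int p^j\,d\sigma\Big|\lesssim k(Cc^2)^M.
\]
On the support, $0\le\phi-p^\alpha q_0^{1-\alpha}\le p$, because $t\mapsto t^{1-\alpha}$ is subadditive. Since $p_0\le cq_0$, \eqref{eq:tilt} gives $\zeta\gtrsim p_0^\alpha q_0^{1-\alpha}\ge p_0$ for small $c$. The variations of $\phi$, $p$ and $q$ are $O(M^2\zeta)$, so (ii) holds. Hence
\[
R_\alpha\gtrsim\eps^{1-\alpha}\Big(\eps\wedge\frac{k}{(m\vee N)\ell}\Big)^\alpha,
\]
which completes the proof of Theorem \ref{thm:small}.

\section{Proof of Main Lemmas}\label{app:main}
\subsection{Proof of Lemma \ref{lem:block}}
Binomial thinning turns $\Poi(z)$ into $\Poi(tz)$. Hence, for $\gamma=-\beta<0$ and for $\gamma=0$,
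\[
\bE g_{-\beta,H}(Z)=z^{-\beta}\Big(1-\frac{\int_z^\infty v^{\beta-1}\rho_H(v)\,dv}{\int_0^\infty v^{\beta-1}\rho_H(v)\,dv}\Big),\qquad\bE g_{0,H}(Z)=\log z+\int_z^\infty\frac{\rho_H(v)}v\,dv.
\]
By \eqref{eq:fact}, the first formula also covers $\gamma>0$, after multiplication by $z^a$, with $\beta=a-\gamma$. In all cases $\beta<A$.

Take $H=J$. By Lemma \ref{lem:ker} the denominator is at least of order $J^{-\beta}$. So the relative error is $O(e^{-z/2}(1+Jz)^{-A})$, and the error for $\gamma=0$ is $O(e^{-z/2}\log(1+1/(Jz)))$.

For $H=0$ the corresponding errors are $O(e^{-z/2})$ and $O(e^{-z/2}\log(1+1/z))$. They are multiplied by $\bP(Z'>J)$, which is $O(((1+z)/J)^A)$ and also at most $z/J$. Since $\log(1+1/z)\le J\log(1+1/(Jz))$, part (a) follows.

Lemma \ref{lem:ker} gives $|g_{\gamma,H}(j)|\le E(1+j)^A$. For $\gamma=0$ this uses $\widehat\rho_H(0)=1$ and $\bP(\Bin(j,t)\ne0)\le jt$. Also $\bP(Z'\le J)\le2^Je^{-z/2}$. Therefore
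\begin{equation}\label{eq:switch}
\bE\big(\widehat h-g_{\gamma,0}(Z)\big)^2\lesssim Ee^{-z/4}.
\end{equation}
The Beta integral gives $g_{\gamma,0}(j)=j!/\Gamma(j+1-\gamma)$ for $\gamma\ne0$ and $j\ge\gamma$. The function $g_{0,0}(j)$ is the $j$-th harmonic number plus a constant. Thus, with $c_\gamma=h_\gamma'(1)$,
\[
g_{\gamma,0}(j+1)-g_{\gamma,0}(j)=c_\gamma(1+j)^{\gamma-1}+O\big((1+j)^{\gamma-2}\big).
\]
By \eqref{eq:poinc}, \eqref{eq:mom} and \eqref{eq:switch},
\[
\var\big(\widehat h-c_\gamma(1+z)^{\gamma-1}Z\big)\lesssim(1+z)^{2\gamma-2}+Ee^{-z/4}.
\]
This gives the variance bound in (b). The second moment bound follows from (a) for $z\ge1$, and from $|\widehat h|\le E(1+Z)^A$ for $z<1$. The last display and (a) also give (c), because $(1+z)^{\gamma-1}-z^{\gamma-1}=O(z^{\gamma-2})$ for $z\ge1/2$. For an integer $\gamma=\alpha\ge2$, the squared norm in (c) is the sum of the terms with $j\ge2$ in \eqref{eq:fact}, which is $O(z^{2\alpha-2})$.\qed

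\subsection{Proof of Lemma \ref{lem:var}}
For $\alpha\ne1$ write $T^{(1)}=W_1W_2$, with $W_1=m^{-\alpha}\widehat h_\alpha$ and $W_2=N^{\alpha-1}\widehat h_{1-\alpha}$. By independence,
\begin{equation}\label{eq:prodvar}
\var\,T^{(1)}\le\var\,W_1\cdot\bE W_2^2+p^{2\alpha}\,\var\,W_2.
\end{equation}

\emph{Parts (a) and (b).} Since $p\le w$, Lemma \ref{lem:block} gives $p^{2\alpha}\var\,W_2\lesssim p/N+E/N^2$. It also gives both
\[
\bE W_2^2\lesssim w^{2-2\alpha}(1+Ee^{-y/8})\qquad\text{and}\qquad\bE W_2^2\lesssim E(w+1/N)^{2-2\alpha}.
\]
By the first bound, $(p^{2\alpha-1}/m)\,\bE W_2^2\lesssim p/m+E/(mN)$.

For integer $\alpha$, \eqref{eq:fact} gives $\var\,W_1\lesssim p^{2\alpha-1}/m+(p/m)^\alpha$. By the second bound, $(p/m)^\alpha\bE W_2^2\lesssim EN^{\alpha-2}/m^\alpha$. This proves (a).

For non-integer $\alpha$, we have $\var\,W_1\lesssim p^{2\alpha-1}/m+Em^{-2\alpha}$. By \eqref{eq:chi}, $\chi m^{-2\alpha}\bE W_2^2\lesssim Em^{-2}\chi z^{2-2\alpha}\lesssim E/m^2$. This proves (b).

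\emph{Part (d).} Insert the following consequences of Lemma \ref{lem:block} into \eqref{eq:prodvar}:
\begin{gather*}
m^{2\alpha}\var\,W_1\lesssim\1(\alpha>\tfrac12)x^{2\alpha-1}+E,\qquad N^{2-2\alpha}\bE W_2^2\lesssim y^{2-2\alpha}+Ee^{-y/4},\\
N^{2-2\alpha}\var\,W_2\lesssim(1+y)^{1-2\alpha}+Ee^{-y/4}.
\end{gather*}
In the cross term with $e^{-y/4}$, use $x^{2\alpha-1}\le1+x^{2\alpha}$.

\emph{Part (c).} Let $v(z)=1/(1+z)+Ee^{-z/4}$. The two factors of $T^{(1)}$ are independent, so Lemma \ref{lem:block} gives
\begin{equation}\label{eq:KLvar}
\var\,T^{(1)}\lesssim\frac pm\Big[\log^2\Big(e+\frac wp\Big)+\log^2\Big(1+\frac{\delta_P}p\Big)+\log^2\Big(1+\frac{\delta_Q}p\Big)\Big]+\Big(\frac pm+p^2\Big)\big(v(x)+v(y)\big).
\end{equation}
Now use $\log^2(1+t)\lesssim t$ and $p\le w$. The last product is $O(p/\mu+E/\mu^2)$.

\emph{Part (e).} Here $x,y\ge\mu w/2>1/2$. For $\alpha\ne1$, multiply the two expansions in Lemma \ref{lem:block}(c) and use independence. This gives
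\[
T^{(1)}=\phi\Big(1+\alpha\frac{X-x}x+(1-\alpha)\frac{Y-y}y\Big)+r,\qquad\|r\|_2\lesssim\frac E\mu.
\]
Thus, up to a constant and $r$, the statistic $T^{(1)}-S$ equals
\[
\alpha\Big(\frac\phi p-1\Big)\frac{X-x}m+(1-\alpha)\Big(\frac\phi w-1\Big)\frac{Y-y}N.
\]
For $\alpha=1$ the same computation gives $\log(p/w)(X''-x)/m+(1-p/w)(Y-y)/N$, with a remainder of the same size. Since $p>w/2$, each coefficient is $O(u/w)$. So the linear part has variance $O(u^2/(w\mu))=O(u/\mu)$.\qed

\subsection{Proof of Lemma \ref{lem:poly}}
\emph{Second moment.} Fix $d=2^j\le J$ and $1\le r\le d+1$. By Lemma \ref{lem:ker} and \eqref{eq:mom}, the estimators of $\rho$ and $1-\rho$ have second moments at most $e^{CJ_j}$. The estimator of $(1-\rho)/w$ has second moment at most $e^{CJ_j}(w+1/N_j)^{-2}$.

Now $dJ_j\le2J$, and the binomial coefficients in \eqref{eq:psi} sum to at most $4^d$. By \eqref{eq:fact}, the estimator of $p^rw^{1-r}\psi_j$ therefore has second moment at most
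\[
E\,w^r\Big(w+\frac dm\Big)^r\Big(w+\frac1{N_j}\Big)^{2-2r}\le E\Big(w+\frac dm\Big)^2\Big(\frac{dN_j}m\Big)^r\le E\Big(w+\frac1m\Big)^2.
\]
Here we used $1\le dN_j/m\le e^{J/d}$ and $r\le2d$. The coefficient bound in Lemma \ref{lem:dec} and Minkowski's inequality, applied over $r$ and $j$, prove the claim.

\emph{Bias.} Put $a_j=u4^{-\alpha j}(1\wedge4^jp/w)$, and let $\psi_j=0$ for $2^j>J$. By \eqref{eq:dec} and Lemma \ref{lem:dec}, the bias is $O(\sum_ja_j(1-\psi_j))$. We have $a_j\le4^{-\lambda j}(p\wedge u4^{-j})$ for $\alpha\ge1$, and $a_j\le u4^{-\alpha j}$ for all $\alpha$. Summing these bounds gives, for every real $D>0$,
\begin{equation}\label{eq:atail}
\sum_{2^j>D}a_j\lesssim D^{-2\lambda}\,\omega(u/D^2).
\end{equation}
Taking $D=d_*$ yields the first term of the lemma.

Now let $d=2^j\le d_*$, so that $d\le J$. By Markov's inequality and Lemma \ref{lem:ker},
\[
1-\psi_j\le2\rho_{J_j}(N_jw)\lesssim\Big(1\wedge\frac{4^j(\delta_Q+e^{-J/d}\delta_P)}w\Big)^2.
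\]
Moreover $e^{-J/d}=e^{-2\Lambda d_*/d}\le e^{-\Lambda}2^{-d_*/d}$.

If $\alpha>1$, it follows that $a_j(1-\psi_j)\lesssim d^{-2\lambda}(\delta_Q+2^{-d_*/d}\delta_*)$. The sum over dyadic $d\le d_*$ is $O(\delta_Q+d_*^{-2\lambda}\delta_*)$.

If $\alpha\le1$, put $\delta=\delta_Q+\delta_*$ and consider $\sum_ja_j(1\wedge4^j\delta/w)^2$. By \eqref{eq:atail}, the terms with $4^j>w/\delta$ sum to $O(\omega(u\delta/w))=O(\omega(\delta))$. Since $a_{j+1}\ge a_j/4$, the other terms increase geometrically. Their sum is at most a constant times the first term with $4^j>w/\delta$. Finally, $\omega(\delta)\le\omega(\delta_Q)+\omega(\delta_*)$.\qed

\section{Proof of Auxiliary Lemmas and Corollaries}\label{app:auxproof}
\subsection{Proof of Lemma \ref{lem:ker}}
Euler's product gives $\prod_{j\ge1}(1-t/j^2)=\sin(\pi\sqrt t)/(\pi\sqrt t)$. For $0\le t\le H^2/2$, we have $\prod_{j>H}(1-t/j^2)^{-1}\le e^{2t/H}$. For complex $t$,
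\begin{equation}\label{eq:growth}
|\Pi_H(t)|\le\frac{\sinh(\pi\sqrt{|t|})}{\pi\sqrt{|t|}}\le e^{\pi\sqrt{|t|}}.
\end{equation}
For real $t>H^2/2$ we have $\pi\sqrt t\le5t/H$. Combining the two ranges,
\[
|\Pi_H(t)|\le e^{5t/H}(1\wedge t^{-1/2})\qquad(t\ge0).
\]
Hence $0\le\rho_H(z)\le e^{-z/2}(1\wedge40A/(Hz))^{2A}$. The bound on $1-\rho_H$ follows from $\Pi_H(t)\ge1-2t$ on $[0,1/2]$.

The polynomial $e^z\rho_H(z)$ has degree $4AH$. By \eqref{eq:growth} it is at most $e^{CH}$ on the circle $|z|=H$. Cauchy's estimate gives $|\widehat\rho_H(j)|\le e^{CH}j!/H^j\le e^{CH}(4A)^{4AH}$.\qed

\subsection{Proof of Lemma \ref{lem:dec}}
We use four classical facts about polynomials of degree at most $d$ on $[0,1]$; see \cite{Tim63}.
\begin{itemize}
\item The functions $s^\alpha$ and $s\log s$ can be approximated uniformly within $O(d^{-2\alpha})$ and $O(d^{-2})$, respectively.
\item A function with $r$ continuous derivatives can be approximated within $O(d^{-r})$.
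\item A polynomial bounded by $1$ has derivative bounded by $2d^2$.
\item The absolute values of the coefficients of such a polynomial sum to at most $C^d$.
\end{itemize}
With $r=\lceil2\alpha\rceil$, write
\[
\widetilde f(s):=\frac{f(s)-f(1)s}{1-s}=f(s)(1+s+\dots+s^{r-1})+\frac{s^rf(s)-f(1)s}{1-s}.
\]
The last function has $r$ continuous derivatives on $[0,1]$, and $\widetilde f(0)=0$. So there are polynomials $F_j$ of degree at most $2^j$, with $F_j(0)=0$, that approximate $\widetilde f$ within $O(4^{-\alpha j})$. Take $f_j=F_j-F_{j-1}$, with $F_{-1}=0$. The last two facts give the remaining claims.\qed

\subsection{Proof of Lemma \ref{lem:sigma}}
Let $\mathcal X_+=\{2,3\}\cup\{1,4,\dots,M^2\}$ and $\mathcal X=\{0\}\cup\mathcal X_+$. Define $\sigma_M$ on $\mathcal X$ by the partial fraction expansion
\begin{equation}\label{eq:pf}
\int\frac{d\sigma_M(v)}{v+s}=\frac1s\prod_{v\in\mathcal X_+}\frac v{v+s}.
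\end{equation}
The right side is $O(s^{-M-3})$ at infinity, so $\sigma_M$ annihilates polynomials of degree at most $M+1$. Taking residues gives $\sigma_M(\{0\})=1$ and
\[
|\sigma_M(\{j^2\})|=\frac{12}{|j^2-2|\,|j^2-3|}\cdot\frac{(M!)^2}{(M-j)!\,(M+j)!}\lesssim j^{-4}.
\]
The weights at $2$ and $3$ have absolute values $3/|\Pi_M(2)|$ and $2/|\Pi_M(3)|$. These are bounded, because $\prod_{j\ge2}(1-3/j^2)>0$. Hence $\int(1+v)\,d|\sigma_M|\lesssim1$.

Let $W$ be a sum of independent exponential variables with rates $v\in\mathcal X_+$. Inverting the Laplace transform in \eqref{eq:pf} gives
\[
\int e^{-tv}\,d\sigma_M(v)=\bP(W\le t).
\]
Since $\bE W\le\pi^2/6+5/6<5/2$, this is at least $1/2$ for $t\ge5$. For $\gamma\notin\{0,1,2,\dots\}$ and $z>0$,
\[
z^\gamma=\frac1{\Gamma(-\gamma)}\int_0^\infty\Big(e^{-tz}-\sum_{0\le j<\gamma}\frac{(-tz)^j}{j!}\Big)\frac{dt}{t^{1+\gamma}},\qquad\log z=\int_0^\infty\frac{e^{-t}-e^{-tz}}t\,dt.
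\]
The measure $\sigma_M$ annihilates the polynomial parts. Therefore
\[
\int(v+1)^\gamma\,d\sigma_M=\frac1{\Gamma(-\gamma)}\int_0^\infty\frac{e^{-t}\,\bP(W\le t)}{t^{1+\gamma}}\,dt,\qquad\int\log(v+b)\,d\sigma_M=-\int_0^\infty\frac{e^{-bt}\,\bP(W\le t)}t\,dt.
\]
Both integrands are nonnegative. Restricting them to $t\ge5$ proves the claim.\qed

\subsection{Proof of the corollaries}
For Corollary \ref{cor:int}, the third summand in Theorem \ref{thm:int} is $1/g$. With $t=k/n$ and $U$ fixed, the fourth has order $t/(\ell\wedge\log(2+gt))$. When $g\to\infty$, this tends to zero exactly when $t/\log(g\wedge k)\to0$. The square-root terms then vanish as well.

For Corollary \ref{cor:non}, fix $U$. The terms containing $\Delta$ tend to zero exactly when $L\to\infty$, which means $m\ge k^{1-o(1)}$. The other terms then tend to zero exactly when $\kappa\to0$. If $m=\lceil k^{1-\theta}\rceil$ and $k$ is large, then $L\asymp1/\theta$. In each of Theorems \ref{thm:non}--\ref{thm:small}, the term containing $\Delta$ then has order $L^{-2\alpha}$.

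For Corollary \ref{cor:free}, let $U\to\infty$ in Theorem \ref{thm:small}. The union of the sets $\calM_k(U)$ is dense in the set of all pairs. The risk of an estimator is continuous in $(P,Q)$, and the estimators with values in the bounded range of $D_\alpha$ form a compact set. So the minimax risks converge to the unconstrained one.\qed

\end{document}
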